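\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\GDC}{\mathrm{GDC}}
\newcommand{\spn}{\mathrm{span}}

\title{An elementary bound for the Grassmann Distance Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario and Rosana proved that the Grassmann Distance Complexity of a smooth
hypersurface of degree $d$ in $G(k,n)$ is bounded by a polynomial in $d$. We
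give a short proof from the theorems of Sard, Rolle and B\'ezout, with no use
of o--minimal geometry or of Betti numbers of Pfaffian sets. The proof lowers
the exponent of $d$ from $k(n+5)$ to $k(n-k)$, which is optimal.

We also give a short proof of their nonlinear Eckart--Young theorem, which
yields the exact complexity of simple Schubert varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Grassmann Distance Complexity} of a submanifold $X$ of the real
Grassmannian $G(k,n)$ counts the critical points that arise when one looks for
the point of $X$ nearest to a given $k$--plane. Lerario and Rosana \cite{LR}
defined it as a Riemannian counterpart of the Euclidean Distance Degree
\cite{DHOST}. The critical equations are transcendental, so B\'ezout's theorem
does not apply to them directly. Nevertheless, the main theorem of \cite{LR}
bounds the number of their solutions by a polynomial in the degree of $X$.

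This paper has two contributions:
\begin{enumerate}
\item an elementary proof of this bound, with an explicit constant and the
optimal exponent;
\item an independent short proof of the nonlinear Eckart--Young theorem of
\cite{LR}, which finds all the critical points outside the cut locus.
\end{enumerate}

\subsection{Grassmann Distance Complexity}

Let $\delta_\bL$ be the Riemannian distance from $\bL\in G(k,n)$, and let
$\cut(\bL)$ be the cut locus of $\bL$. The word \emph{generic} means outside a
set of measure zero.

\begin{definition}[\cite{LR}]
For a submanifold $X\subset G(k,n)$ of positive codimension, $\GDC(X)$ is the
least $C$ such that, for generic $\bL$, the function $\delta_\bL|_X$ has at
most $C$ critical points in $X\setminus\cut(\bL)$.
\end{definition}

We assume $1\le k\le n-k$. Nothing is lost: $G(0,n)$ is a point, and
$\bE\mapsto\bE^\perp$ is an isometry which permutes the Pl\"ucker coordinates
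up to sign. We write
\[
N:=\dim G(k,n)=k(n-k).
\]
A \emph{smooth hypersurface of degree $d$} is the regular zero set in $G(k,n)$
of a form of degree $d$ in the Pl\"ucker coordinates. Singular equations and
higher codimension are treated in Remark~\ref{rem:general}.

\begin{theorem}\label{thm:main}
Every smooth hypersurface $X\subset G(k,n)$ of degree $d$ satisfies
\[
\GDC(X)\le c(k,n)\,d^{\,k(n-k)},\qquad
c(k,n):=k^N\bigl(2^{k+1}(k+2)\bigr)^{N+2k+2}.
\]
\end{theorem}

The exponent in \cite{LR} is $k(n+5)$. On $G(2,4)$, for instance, a bound of
order $10^{50}d^{18}$ becomes $2^{54}d^4$. The exponent $k(n-k)$ cannot be
lowered (Proposition~\ref{prop:sharp}).

\subsection{The method and earlier work}

The proof in \cite{LR} pulls the problem back to the space of singular value
decompositions. There the critical set is described by minors of a Jacobian
matrix and split into $2k$ semi--Pfaffian sets, over a chain of $4k$ functions.
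The count then comes from a general bound for Betti numbers of semi--Pfaffian
sets \cite{GV}, which in turn rests on Morse theory and on Khovanskii's theorem
\cite{Kh}. We know of no other proof. The later works \cite{FRS,FHR} count
critical points of the chordal distance, which is algebraic.

Our observation is that singular vectors can be left out. In an affine chart we
adjoin only the singular values, as roots of a characteristic polynomial. The
critical points then become regular solutions of one square system, which is
polynomial except for $k$ additive terms $\arctan t_i$. Rolle's theorem removes
these terms one at a time, and B\'ezout's theorem ends the count.

This use of Rolle's theorem, including the compactification by a sphere, is due
to Khovanskii \cite{Kh}; see Lotz and Natarajan \cite{LN} for a recent account.
The case we need is short and we prove it in full. The weighted form of
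B\'ezout's inequality is standard, and Lemma~\ref{lem:morse} is the Riemannian
version of a classical fact \cite[\S6]{Mi}. No result of \cite{LR} is used.

\subsection{Simple Schubert varieties}

For $\bW\in G(k,n)$ and $1\le s\le k-1$, let $\Omega_s$ be the set of planes
$\bE$ with $\dim(\bE\cap\bW)\ge s$. Its smooth stratum
$\Omega_s^{\mathrm{sm}}$ is the set where equality holds, and
$\GDC(\Omega_s)$ means $\GDC(\Omega_s^{\mathrm{sm}})$. A generic plane can be
written as
\begin{equation}\label{eq:genericL}
\bL=\exp_\bW\Bigl(\sum_{i=1}^k\theta_i\,n_iw_i^\top\Bigr),\qquad
0<\theta_1<\dots<\theta_k<\tfrac\pi2,
\end{equation}
with orthonormal $w_i\in\bW$ and $n_i\in\bW^\perp$. Truncating this singular
value decomposition, as in the Eckart--Young theorem \cite{EY}, gives planes
\[
\bL_I:=\exp_\bW\Bigl(\sum_{i\in I}\theta_i\,n_iw_i^\top\Bigr),\qquad
I\subseteq\{1,\dots,k\}.
\]

\begin{theorem}[Nonlinear Eckart--Young]\label{thm:EY}
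Let $\bL$ be as in \eqref{eq:genericL}.
\begin{enumerate}
\item The critical points of $\delta_\bL$ on
$\Omega_s^{\mathrm{sm}}\setminus\cut(\bL)$ are exactly the planes $\bL_I$ with
$|I|=k-s$. Hence $\GDC(\Omega_s)=\binom ks$.
\item The unique point of $\Omega_s$ nearest to $\bL$ is
$\bL_{\{s+1,\dots,k\}}$, at distance $(\theta_1^2+\dots+\theta_s^2)^{1/2}$.
\end{enumerate}
\end{theorem}

Part (2) and the criticality of the $\bL_I$ are due to \cite{LR}. We add that
the list in (1) is complete. The results of \cite{LR} on subdifferentials and
on maximizers concern the cut locus, and we neither need nor reprove them.

\section{Preliminaries}

\subsection{The Riemannian metric on the real Grassmannian}\label{sec:metric}

The following facts are standard \cite{Wo,BZA}. Write $\pi_\bE$ for the
orthogonal projection onto $\bE$. We identify the tangent space at $\bE$ with
\[
T_\bE:=\{A\in\R^{n\times n}\mid A=\pi_{\bE^\perp}A\,\pi_\bE\}
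\simeq\mathrm{Hom}(\bE,\bE^\perp),
\]
with the Frobenius scalar product. Let $A=\sum_j\alpha_ju_jv_j^\top\in T_\bE$,
with $\alpha_j>0$ and orthonormal $v_j\in\bE$, $u_j\in\bE^\perp$. Then
\begin{equation}\label{eq:exp}
\exp_\bE(A)=\spn\{\cos\alpha_j\,v_j+\sin\alpha_j\,u_j\}\oplus
\bigl(\bE\cap\spn\{v_j\}^\perp\bigr).
\end{equation}
The corresponding geodesic is minimizing exactly when all $\alpha_j\le\pi/2$.
In that case the $\alpha_j$ are the nonzero principal angles between its
endpoints, and its length is $(\sum\alpha_j^2)^{1/2}$.

A plane $\bL$ lies in $\cut(\bE)$ exactly when one of its principal angles with
$\bE$ is $\pi/2$. This relation is symmetric, and it says that
$\bE\cap\bL^\perp\ne0$. The map $\exp_\bE$ sends the matrices with all
$\alpha_j<\pi/2$ diffeomorphically onto $G(k,n)\setminus\cut(\bE)$. Put
$f_\bL:=\frac12\delta_\bL^2$. As on any complete Riemannian manifold,
$f_\bL(\bE)$ is smooth in $(\bE,\bL)$ on the open set where
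$\bE\notin\cut(\bL)$, and there
\begin{equation}\label{eq:grad}
\nabla f_\bL(\bE)=-\exp_\bE^{-1}(\bL).
\end{equation}

\subsection{Counting regular solutions}

For a smooth map $F:\R^m\to\R^m$, a solution of $F(x)=y$ is \emph{regular} if
$\det DF(x)\ne0$. Define
\[
\nu(F):=\sup_{y\in\R^m}\#\{\text{regular solutions of }F(x)=y\}.
\]
By the inverse function theorem, having at least $\ell$ regular solutions is an
open condition on $y$. Therefore:
\begin{itemize}
\item[$(*)$] if $\nu(F)\ge\ell$, a value $y$ with at least $\ell$ regular
solutions can be chosen outside any given set of measure zero.
\end{itemize}

\begin{lemma}[Khovanskii--Rolle]\label{lem:rolle}
Let $F=(F_1,F'):\R^m\to\R\times\R^{m-1}$ be smooth, with $F'$ proper. Let
$J=h\det DF$, where $h$ is smooth and positive. Then $\nu(F)\le\nu(J,F')$.
\end{lemma}

\begin{proof}
Let $\nu(F)\ge\ell$. By $(*)$ and Sard's theorem, there is a regular value
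$(y_1,y')$ of $F$, with at least $\ell$ preimages, such that $y'$ is a regular
value of $F'$. Then $\Gamma=\{F'=y'\}$ is a finite union of circles. The cross
product of $\nabla F_2,\dots,\nabla F_m$ is a nowhere zero tangent field on
$\Gamma$, and the derivative of $F_1$ along it is $\det DF$.

The zeros of $F_1-y_1$ on $\Gamma$ are simple, so $J$ has opposite signs at
consecutive ones. This gives $\ell$ disjoint open arcs, on each of which $J$
takes every value close to $0$. Choose such a value $\varepsilon$ which is
regular for $J|_\Gamma$. Then $(J,F')=(\varepsilon,y')$ has at least $\ell$
regular solutions.
\end{proof}

We use B\'ezout's inequality in this form: a square system of polynomial
equations has at most as many regular complex solutions as the product of its
degrees \cite[Lemma 11.5.1]{BCR}.

Fix an integer $e\ge1$. Give weight $1/e$ to $N$ of the variables and weight
$1$ to the others. The \emph{weighted degree} of a polynomial is the largest
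total weight of its monomials, and is $0$ for constants. It is at most the
ordinary degree, and differentiation does not increase it.

\begin{proposition}\label{prop:count}
Let $Q_1,\dots,Q_m$ be polynomials on $\R^m$ of weighted degree at most $a$,
where $a\ge2$, and let
\[
F=(Q_1+\arctan x_1,\ \dots,\ Q_k+\arctan x_k,\ Q_{k+1},\ \dots,\ Q_m).
\]
Then $\nu(F)\le\bigl(2^k(a+2)\bigr)^{m+1}e^N$.
\end{proposition}

\begin{proof}
Add a variable $x_{m+1}$ of weight $1$ and the proper component
$Q_{m+1}=x_1^2+\dots+x_{m+1}^2$. This does not decrease $\nu$, since finitely
many regular solutions lift to regular solutions on a large sphere. The sum
$S:=2k+\sum_i\deg Q_i$, with weighted degrees, is at most $(m+1)(a+2)$.

Multiplying the $i$--th row of $DF$ by $1+x_i^2$ for $i\le k$ shows that
\[
J=(1+x_1^2)\cdots(1+x_k^2)\det DF
\]
is a polynomial of weighted degree at most $S$. Replace one component
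containing an arctangent by $J$. By Lemma~\ref{lem:rolle} this does not
decrease $\nu$, and it at most doubles $S$. After $k$ such steps we have a
polynomial map whose weighted degrees $a_i$ have average at most $2^k(a+2)$.

Take $\ell$ regular solutions in a fibre of this map, and a number $b$
different from all their coordinates. Substitute $x_j=b+u_j^e$ for each of the
$m+1-N$ variables of weight $1$. The new system has ordinary degrees at most
$ea_i$, and at least $\ell e^{m+1-N}$ regular complex solutions. B\'ezout's
inequality gives $\ell\le e^Na_1\cdots a_{m+1}$, and the inequality of
arithmetic and geometric means gives the bound.
\end{proof}

\section{The Grassmann Distance Complexity}

\subsection{Nondegeneracy away from the cut locus}

If $\bL\notin X$, then $\delta_\bL$ and $f_\bL$ have the same critical points
on $X\setminus\cut(\bL)$. We work with $f_\bL$.

\begin{lemma}\label{lem:morse}
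Let $X\subset G(k,n)$ be a submanifold. For generic $\bL$, all critical points
of $f_\bL$ on $X\setminus\cut(\bL)$ are nondegenerate.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $\nabla(f_\bL|_X)(\bE)$ is the projection of
$-\exp_\bE^{-1}(\bL)$ to $T_\bE X$. For fixed $\bE$ this is a submersion in
$\bL$. So $(\bE,\bL)\mapsto\nabla(f_\bL|_X)(\bE)$ is transverse to the zero
section of $TX$. By Sard's theorem, in the form of parametric transversality,
so is $\nabla(f_\bL|_X)$ for generic $\bL$.
\end{proof}

\subsection{The polynomial bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $\bL$. By Lemma~\ref{lem:morse}, it suffices to bound the number of
nondegenerate critical points of $f_\bL$ on $X\setminus\cut(\bL)$.

\smallskip
\emph{First step: the Lagrange system.}
Choose orthonormal bases of $\bL$ and $\bL^\perp$. The planes outside
$\cut(\bL)$ are the graphs of the linear maps $Z:\bL\to\bL^\perp$, which gives
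a chart $\R^{(n-k)\times k}=\R^N$. The singular values $\sigma_i(Z)$ are the
tangents of the principal angles with $\bL$, so $f_\bL$ becomes the smooth
function
\[
f(Z)=\tfrac12\sum_{i=1}^k\bigl(\arctan\sigma_i(Z)\bigr)^2 .
\]
The Pl\"ucker coordinates are linear combinations of $1$ and the minors of $Z$.
Hence $X$ has a regular equation $P(Z)=0$ with $\deg P\le kd$. Put
\[
H(Z,\lambda):=\bigl(\nabla f(Z)+\lambda\nabla P(Z),\ P(Z)\bigr).
\]
A nondegenerate critical point, with its multiplier, is a regular solution of
$H=0$. Indeed, if $(\dot Z,\dot\lambda)\in\ker DH$, then $\dot Z$ is tangent to
$X$ and lies in the kernel of the Hessian of $f|_X$. So $\dot Z=0$, and then
$\dot\lambda=0$. It therefore suffices to bound $\nu(H)$.

\smallskip
\emph{Second step: adjoining the singular values.}
Let $\chi(Z,t):=\det(t^2\,\mathrm{Id}-Z^\top Z)$ and
$\chi_t:=\partial\chi/\partial t$. In the variables
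$(t,\mu,Z,\lambda)\in\R^k\times\R^k\times\R^N\times\R$, let $F$ be the map with
components
\begin{equation}\label{eq:system}
\begin{cases}
\arctan t_i+\mu_i(1+t_i^2)\,\chi_t(Z,t_i), & i=1,\dots,k,\\
\chi(Z,t_i), & i=1,\dots,k,\\
\sum_{i}\mu_i\nabla_Z\chi(Z,t_i)+\lambda\nabla P(Z),\\
P(Z).
\end{cases}
\end{equation}
We claim that $\nu(H)\le\nu(F)$.

The matrices with a zero or repeated singular value form a proper algebraic
subset $\Delta\subset\R^N$. For $Z\notin\Delta$, each $\sigma_i$ is a simple
root of $\chi(Z,\cdot)$. So it is smooth in $Z$, with
$\nabla\sigma_i=-\nabla_Z\chi/\chi_t$. Set
\begin{equation}\label{eq:lift}
t_i=\sigma_i(Z),\qquad
\mu_i=-\frac{\arctan t_i}{(1+t_i^2)\,\chi_t(Z,t_i)} .
\end{equation}
By the chain rule,
\[
\nabla f(Z)=\sum_i\frac{\arctan t_i}{1+t_i^2}\,\nabla\sigma_i
=\sum_i\mu_i\nabla_Z\chi(Z,t_i).
\]
Thus the substitution \eqref{eq:lift} turns $F$ into $(0,0,H)$. The Jacobian of
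the first $2k$ components with respect to $(t,\mu)$ splits into $2\times2$
blocks, with determinants $-(1+t_i^2)\chi_t(Z,t_i)^2\neq0$. Its Schur
complement in $DF$ is $DH$. So \eqref{eq:lift} lifts each regular solution of
$H=y$ with $Z\notin\Delta$ to a regular solution of $F=(0,0,y)$.

The set $H(\Delta\times\R)$ has measure zero. By $(*)$ we may take $y$ outside
it, and then every solution of $H=y$ has $Z\notin\Delta$. This proves the
claim.

\smallskip
\emph{Third step: the count.}
Give weight $1/(kd)$ to the entries of $Z$. Then $P$ and $\lambda\nabla P$ have
weighted degree at most $2$. The other polynomials in \eqref{eq:system} have
ordinary degree at most $2k+2$. Proposition~\ref{prop:count}, with $e=kd$,
$a=2k+2$ and $m=N+2k+1$, gives $\nu(F)\le c(k,n)\,d^N$.
\end{proof}

\begin{remark}\label{rem:general}
(a) Let $X$ be a submanifold of codimension one inside a possibly singular
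hypersurface, with reduced equation $p=0$ of degree $d$. The set
$\Sigma=X\cap\{dp=0\}$ has measure zero in $X$. So the exponential image of the
normal vectors to $X$ along $\Sigma$ has measure zero in $G(k,n)$. By
\eqref{eq:grad}, a generic $\bL$ has no critical point in
$\Sigma\setminus\cut(\bL)$, and the same bound holds.

(b) Let $X$ have codimension $r$, and suppose that its conormal spaces are
spanned by differentials of degree $d$ forms vanishing on $X$. Near any finite
set of critical points, $r$ generic such forms $P_1,\dots,P_r$ are regular
equations for $X$. Replace $P$ by $(P_1,\dots,P_r)$ and $\lambda\nabla P$ by
$\sum\lambda_j\nabla P_j$ in the proof. This gives
$\GDC(X)\le(2^{k+1}(k+2))^{N+2k+r+1}(kd)^N$.
\end{remark}

\subsection{Optimality of the exponent}

We use the classical construction of a hypersurface with many components from a
sum of squares.

\begin{proposition}\label{prop:sharp}
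For every $d\ge2$ there is a smooth hypersurface $X\subset G(k,n)$ of degree
$d$ with $\GDC(X)\ge\lfloor d/2\rfloor^{N}$.
\end{proposition}

\begin{proof}
Let $q=\lfloor d/2\rfloor$, and use the chart centred at a coordinate plane
$\bL_0$. The entries $z_1,\dots,z_N$ of $Z$ are, up to sign, affine Pl\"ucker
coordinates. So
\[
\sum_{i=1}^N\prod_{j=1}^q(z_i-j)^2-\varepsilon
\]
comes from a form of degree $d$. For small $\varepsilon>0$ it is negative at
the points of $\{1,\dots,q\}^N$ and positive on the spheres of radius $1/3$
around them. By Bertini's theorem, a small perturbation of the form keeps these
signs and defines a smooth hypersurface $X$. Each of the $q^N$ open balls meets
$X$ in a nonempty compact set. For all $\bL$ near $\bL_0$ the balls miss
$\cut(\bL)$, so each contains a local minimum of $f_\bL|_X$.
\end{proof}

\section{Nearest point problem to simple Schubert varieties}

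\subsection{Normal spaces}

In Section~\ref{sec:metric} all tangent spaces were realized inside
$\R^{n\times n}$. In this model the classical description of normal spaces to
Schubert strata is symmetric in $\bE$ and $\bW$.

\begin{lemma}\label{lem:normal}
The normal space to a stratum $\{\dim(\,\cdot\,\cap\bW)=j\}$ at one of its
points $\bE$ is $T_\bE\cap T_\bW$.
\end{lemma}

\begin{proof}
The stratum is an orbit of the group of invertible matrices preserving $\bW$.
Its tangent vectors are therefore the velocities $\pi_{\bE^\perp}B\pi_\bE$ of
the curves $\mathrm{e}^{tB}\bE$ with $B\bW\subseteq\bW$. These $B$ form the
orthogonal complement of $T_\bW$ in $\R^{n\times n}$. For $A\in T_\bE$ we have
$\langle A,\pi_{\bE^\perp}B\pi_\bE\rangle=\langle A,B\rangle$, so $A$ is normal
exactly when $A\in T_\bW$.
\end{proof}

\subsection{Critical points and the global minimum}

\begin{proof}[Proof of Theorem~\ref{thm:EY}]
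Put $l_i=\cos\theta_i\,w_i+\sin\theta_i\,n_i$. By \eqref{eq:exp}, $\bL$ is
spanned by all the $l_i$, and $\bL_I$ by the $l_i$ with $i\in I$ and the $w_i$
with $i\notin I$. In particular $\dim(\bL_I\cap\bW)=k-|I|$. The matrix
$\sum_{i\notin I}\theta_in_iw_i^\top$ lies in $T_{\bL_I}\cap T_\bW$, and
$\exp_{\bL_I}$ sends it to $\bL$. Hence $\bL_I\notin\cut(\bL)$ and
\begin{equation}\label{eq:value}
\delta_\bL(\bL_I)^2=\sum_{i\notin I}\theta_i^2 .
\end{equation}
By \eqref{eq:grad} and Lemma~\ref{lem:normal}, $\bL_I$ is critical on its
stratum.

Conversely, suppose that a minimizing geodesic from $\bE$ to $\bL$ is normal to
the stratum through $\bE$. We show that $\bE$ is some $\bL_I$. Let
$\sum_j\alpha_ju_jv_j^\top$ be the initial velocity, with $0<\alpha_j\le\pi/2$.
By Lemma~\ref{lem:normal}, $v_j\in\bE\cap\bW$ and
$u_j\in\bE^\perp\cap\bW^\perp$. With
$q_j=\cos\alpha_j\,v_j+\sin\alpha_j\,u_j$, formula \eqref{eq:exp} gives
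\[
\pi_\bL v_j=\cos\alpha_j\,q_j,\qquad \pi_\bW\pi_\bL v_j=\cos^2\alpha_j\,v_j .
\]
In the same way $\pi_\bL w_i=\cos\theta_i\,l_i$ and
$\pi_\bW\pi_\bL w_i=\cos^2\theta_i\,w_i$. So the eigenvalues of
$\pi_\bW\pi_\bL$ on $\bW$ are simple and nonzero, and each pair $(v_j,q_j)$
equals $\pm(w_i,l_i)$ for some $i$. Let $I$ be the set of indices that do not
occur. By \eqref{eq:exp},
\[
\bE\cap\spn\{v_j\}^\perp=\bL\cap\spn\{q_j\}^\perp=\spn\{l_i\mid i\in I\}.
\]
Hence $\bE=\bL_I$, which proves (1).

Since $\Omega_s$ is compact, it has a point $\bE$ nearest to $\bL$. By the
first variation formula, any minimizing geodesic from $\bE$ to $\bL$ is normal
to the stratum through $\bE$. So $\bE=\bL_I$ with $|I|\le k-s$. Among these
sets $I$, only $\{s+1,\dots,k\}$ minimizes \eqref{eq:value}. This proves (2).
\end{proof}

\section{Table of notations}

\noindent
\begin{tabular}{p{0.17\textwidth}p{0.75\textwidth}}
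$N$ \dotfill & the dimension $k(n-k)$ of $G(k,n)$.\\
$\delta_\bL,\ f_\bL$ \dotfill & distance from $\bL$, and half its square.\\
$\pi_\bE,\ T_\bE$ \dotfill & projection onto $\bE$, and tangent space at $\bE$.\\
$\nu(F)$ \dotfill & supremum over $y$ of the number of regular solutions of $F=y$.\\
$\chi(Z,t)$ \dotfill & the polynomial $\det(t^2\,\mathrm{Id}-Z^\top Z)$.\\
$\Omega_s,\ \bL_I$ \dotfill & simple Schubert variety, and truncations of $\bL$.
\end{tabular}

\end{document}
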